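\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[shortlabels]{enumitem}
\setlist{nosep}
\setenumerate{label=(\arabic*)}

\newcommand{\sw}{\bigcurlyvee}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\wt}{\widetilde}
\newcommand{\Int}{\operatorname{int}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A short proof of Brazas's theorem on homotopy groups of shrinking wedges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a shrinking wedge $X$ of connected CW-complexes $X_j$ and $n\geq 2$, Brazas defined a canonical homomorphism
\[\Theta:\pi_n(X)\to\prod_{j\in\bbn}\bigoplus_{\pi_1(X)/\pi_1(X_j)}\pi_n(X_j)\]
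and showed that it is injective if the universal covers of the $X_j$ are $(n-1)$-connected. We give a short proof that uses only textbook homotopy theory. We split off one summand at a time and show that an element of the kernel is a finite sum of translates of kernel elements of the remaining wedge. Iterating this on nested balls produces a null-homotopy.
\end{abstract}

\tableofcontents

\section{Introduction}

In the shrinking wedge $X=\sw_{j\in\bbn}X_j$, the based spaces $X_j$ are joined at a point $x_0$ and converge to that point. Suppose the $X_j$ are connected CW-complexes. Morgan and Morrison \cite{MM} and Eda \cite{Eda} described $\pi_1(X)$. Eda and Kawamura \cite{EK} showed that $\pi_n(X)\cong\prod_j\pi_n(X_j)$ when $n\geq 2$ and the summands are $(n-1)$-connected. When the summands are not simply connected, the action of $\pi_1(X)$ has to be taken into account. Eda, Karimov, Repov\v{s} and Zastrow \cite{EKRZ} proved that $\pi_2$ vanishes for a shrinking wedge of tori, and Brazas obtained the following general result.

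\begin{theorem}[{\cite[Theorem 1.1]{Br}}]\label{mainthm}
For every sequence of connected CW-complexes $X_j$ and every $n\geq 2$, the space $X=\sw_{j\in\bbn}X_j$ admits a canonical homomorphism
\[\Theta:\pi_n(X)\to\prod_{j\in\bbn}\bigoplus_{\pi_1(X)/\pi_1(X_j)}\pi_n(X_j).\]
If the universal cover of every $X_j$ is $(n-1)$-connected, then $\Theta$ is injective.
\end{theorem}

The hypothesis for injectivity says that $\pi_i(X_j)=0$ for $2\leq i<n$. It holds, for example, if every $X_j$ is $\mathbb{RP}^n$. Two other cases, also noted in \cite{Br}, are immediate.

\begin{corollary}
For $n=2$, the homomorphism $\Theta$ is always injective. If all $X_j$ are aspherical, then so is $X$.
\end{corollary}

The proof in \cite{Br} takes place in the generalized universal covering space of Fischer and Zastrow \cite{FZ}, which is analyzed by means of infinite words and inverse limits. Uncountably many maximal trees are chosen coherently and collapsed, and the collapse is shown to be a homotopy equivalence. Injectivity is then deduced from a substantial theorem of \cite{BrSeq} on spaces attached to dendrites.

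Our proof uses none of these tools, and it does not use the results of \cite{MM,Eda,EK}. It has three steps.
\begin{enumerate}
\item For each $j$, the space $X$ is an \emph{ordinary} one-point union of $X_j$ and the rest. Up to weak equivalence, the rest may be replaced by a CW-complex. An ordinary universal cover then defines the $j$-th coordinate of $\Theta$ (Lemma \ref{wedgelemma}).
\item Under the connectivity hypothesis, an element of $\ker\Theta$ is a finite sum $\sum g_i\cdot b_i$ with $g_i\in\pi_1(X)$ and $b_i\in\pi_n(\sw_{j>1}X_j)$. Once the terms are collected by cosets, \emph{each $b_i$ separately} lies in the kernel of the homomorphism $\Theta$ for $\sw_{j>1}X_j$ (Lemma \ref{kernellemma}).
\item A sphere in the kernel therefore extends over a ball with finitely many holes, and each hole poses the same problem with one summand removed. We continue inside the holes and send the points that are never reached to $x_0$. The result is continuous because the projection to any finite wedge is settled after finitely many steps (Lemma \ref{fillinglemma}).
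\end{enumerate}

The homomorphism $\Theta$, including its description by retractions and preferred coset representatives, is due to Brazas. We check in Remark \ref{comparison} that our definition gives the same map. The covering space computation in the first step is classical and is recalled in the introduction of \cite{Br}. The whisker in Lemma \ref{cwlemma} is a standard device that is also used there. The idea of pushing a sphere into smaller and smaller tails of the wedge comes from \cite{EK}, and infinite compositions of homotopies supported on nested unions of cubes appear in \cite[Section 2.2]{BrSeq}. Our contribution is the second step and its iteration on perforated balls, which let the idea of \cite{EK} work when the sphere as a whole cannot be pushed into a tail. The further results of \cite{Br}, such as those on the image of $\Theta$ and on contractibility of the generalized cover, are not treated here.

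\section{Preliminaries and Notation}

Throughout, $n\geq 2$, and the basepoint of a CW-complex is a $0$-cell. We write $g\cdot x$ for the left action of $g\in\pi_1(Y)$ on $x\in\pi_n(Y)$ and call $g\cdot x$ a \textit{translate} of $x$. For a simply connected space, we identify $\pi_n$ with the set of free homotopy classes of maps from $S^n$. Thus unbased maps between such spaces induce homomorphisms on $\pi_n$. If $\wt{W}$ is the universal cover of a connected CW-complex $W$, then the isomorphism $\pi_n(W)\cong\pi_n(\wt{W})$ takes the action of $\pi_1(W)$ to the action by deck transformations.

\subsection{Shrinking wedges}

\begin{definition}
The \textit{shrinking wedge} $X=\sw_{j\in\bbn}X_j$ is the union of the based spaces $X_j$ with their basepoints identified to a single point $x_0$. Its open sets are the sets $U$ that meet every $X_j$ in an open set and that, in case $x_0\in U$, contain all but finitely many $X_j$.
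\end{definition}

For $J\subseteq\bbn$, let $X_J=\{x_0\}\cup\bigcup_{j\in J}X_j$. We use the abbreviations $X_{\leq k}$, $X_{>k}$ and $X_{\neq j}$, so that $X_{>0}=X$. If $J$ is infinite, then $X_J$ is itself a shrinking wedge. Each $X_J$ is closed in $X$, so $X=X_j\vee X_{\neq j}$ has the usual topology of a one-point union of two spaces.

Collapsing the other summands retracts $X$ onto $X_J$. We therefore regard $\pi_i(X_J)$ as a subgroup of $\pi_i(X)$. Let $R_k:X\to X_{\leq k}$ denote the retraction onto the first $k$ summands.

\begin{lemma}\label{continuitylemma}
A function $F$ from a space to $X$ is continuous if $R_k\circ F$ is continuous for every $k$.
\end{lemma}

\begin{proof}
Let $U\subseteq X$ be open. If $x_0\in U$, then $U=R_k^{-1}(U\cap X_{\leq k})$ for large $k$. Otherwise, $U=\bigcup_kR_k^{-1}(U\cap X_{\leq k})$. In both cases $F^{-1}(U)$ is open.
\end{proof}

\subsection{Replacing a summand with a CW-complex}

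We use the gluing theorem for weak equivalences \cite[Chapter 10, \S7]{May}: if $e:Y'\to Y$ is a map, $Y=U\cup V$ with $U,V$ open, and $e^{-1}(O)\to O$ is a weak equivalence for $O=U$, $V$ and $U\cap V$, then $e$ is a weak equivalence. Note that the next lemma places no local condition on $B$.

\begin{lemma}\label{cwlemma}
If $A$ is a CW-complex and $\varphi:B'\to B$ is a based weak equivalence, then $id\vee\varphi:A\vee B'\to A\vee B$ is a weak equivalence.
\end{lemma}

\begin{proof}
Form $A^+$ by attaching the end $0$ of $[0,1]$ to the basepoint of $A$, and take $1$ as the new basepoint. Collapsing the interval is a homotopy equivalence $A^+\to A$ of CW-complexes based at $0$-cells, so it is a based homotopy equivalence \cite[Proposition 0.19]{Hatcher}. Based homotopies extend over any other wedge summand by the constant homotopy. Hence it suffices to treat $A^+\vee B'\to A^+\vee B$.

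Take $U=A\cup[0,1)$ and $V=(0,1]\cup B$. Over $U$ and $U\cap V$, the map is the identity. Over $V$, it becomes $\varphi$ when $(0,1]$ is contracted to $1$. The gluing theorem applies.
\end{proof}

\subsection{Perforated balls}

A \textit{ball} is a closed round ball in $\bbr^{n+1}$, and interiors are taken in $\bbr^{n+1}$. We identify the boundary of each ball with the based sphere $S^n$ by translation and positive scaling.

\begin{lemma}\label{balllemma}
Let $D$ be a ball and let $f,f_1,\dots,f_m:S^n\to Y$ be based maps with $[f]=\sum_{i=1}^mg_i\cdot[f_i]$ for some $g_i\in\pi_1(Y)$. Then there are disjoint balls $D_1,\dots,D_m\subseteq\Int D$ and a map from $M=D\setminus\bigcup_i\Int D_i$ to $Y$ that equals $f$ on $\partial D$ and $f_i$ on $\partial D_i$.
\end{lemma}

\begin{proof}
If $m=0$, use a null-homotopy of $f$. Otherwise, choose small disjoint balls $D_i$ and join the basepoint of $\partial D$ to that of each $\partial D_i$ by a polygonal arc in $M$. Take the arcs to meet each other and $\partial M$ only at these endpoints. Then $M$ deformation retracts onto the union $Q$ of the arcs and the spheres $\partial D_i$, so $M\simeq\bigvee_{i=1}^mS^n$. In $\pi_n(M)\cong H_n(M)$ we have $[\partial D]=\sum_i[\partial D_i]$.

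Map $Q$ to $Y$ by $f_i$ on $\partial D_i$ and by a loop representing $g_i$ on the $i$-th arc. Composing with the retraction gives a map $M\to Y$ whose restriction to $\partial D$ represents $\sum_ig_i\cdot[f_i]=[f]$. A homotopy on a collar of $\partial D$ makes this restriction equal to $f$.
\end{proof}

\section{The one-point union $A\vee B$}

Let $A$ be a connected CW-complex and let $B$ be any path-connected based space. Let $B'$ be the geometric realization of the singular complex of $B$, with its canonical weak equivalence $B'\to B$. By Lemma \ref{cwlemma}, we may identify the homotopy groups of $A\vee B$ with those of the CW-complex $W=A\vee B'$. In particular,
\[G=\pi_1(A\vee B)=H\ast L,\qquad\text{where }H=\pi_1(A)\text{ and }L=\pi_1(B).\]
Let $T\subseteq G$ consist of the reduced words, including the empty word, that do not end in a letter from $H$. Every coset $gH$ contains exactly one element of $T$.

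\begin{lemma}\label{wedgelemma}
There is a canonical homomorphism $\theta:\pi_n(A\vee B)\to\bigoplus_{G/H}\pi_n(A)$ with the following properties.
\begin{enumerate}
\item If $g\in G$ and $b\in\pi_n(B)$, then $\theta(g\cdot b)=0$.
\item If $a\in\pi_n(A)$ and $g=th$ with $t\in T$ and $h\in H$, then $\theta(g\cdot a)$ is $h\cdot a$ in the coordinate $gH$ and is $0$ in all other coordinates.
\item If $\pi_i(A)=\pi_i(B)=0$ for $2\leq i<n$, then every $x\in\pi_n(A\vee B)$ can be written as
\[x=\sum_{t\in T}t\cdot\theta(x)_{tH}+\sum_{i=1}^mg_i\cdot b_i,\]
where $b_i\in\pi_n(B)$ and the cosets $g_1L,\dots,g_mL$ are distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\wt{W},w)$ be the based universal cover of $W$. Let $\wt{A}$ and $\wt{B}$ be the components through $w$ of the preimages of $A$ and $B'$. They are universal covers of $A$ and $B'$, since $H$ and $L$ inject into $G$. The complex $\wt{W}$ is the union of the subcomplexes $g\wt{A}$, indexed by $G/H$, and $g\wt{B}$, indexed by $G/L$. Call these the \textit{pieces}. Each vertex $gw$ lies in exactly two pieces, $g\wt{A}$ and $g\wt{B}$, and pieces meet nowhere else. The graph with a vertex for each piece and an edge for each $gw$ is a tree, by the normal form theorem for $H\ast L$.

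For each piece $P$, define a retraction $\rho_P:\wt{W}\to P$ by sending every other piece $P'$ to the point $gw\in P$ that corresponds to the first edge of the path from $P$ to $P'$ in this tree. These definitions agree where pieces meet, and $\rho_P$ is continuous because it is continuous on each piece. For $t\in T$, define the coordinate $tH$ of $\theta$ to be the composition
\[\pi_n(W)\cong\pi_n(\wt{W})\xrightarrow{(\rho_{t\wt{A}})_{\#}}\pi_n(t\wt{A})\xrightarrow{(t^{-1})_{\#}}\pi_n(\wt{A})\cong\pi_n(A).\]
No choices are involved. By compactness, the image of a map $f:S^n\to\wt{W}$ lies in finitely many pieces. For any other piece $P$, the map $\rho_P\circ f$ has finite image and so is constant. Thus $\theta$ takes values in the direct sum.

The classes $g\cdot b$ and $g\cdot a$ are represented in $\wt{W}$ by spheres in $g\wt{B}$ and $g\wt{A}$, respectively. Since $\rho_P$ is the identity on $P$ and constant on every other piece, (1) and (2) follow.

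Each cell of positive dimension lies in exactly one piece, so cellular homology gives $H_i(\wt{W})=\bigoplus_PH_i(P)$ for $i\geq 2$. Under the hypothesis of (3), all pieces are $(n-1)$-connected. The Hurewicz theorem then shows that $\wt{W}$ is $(n-1)$-connected and that $\pi_n(\wt{W})=\bigoplus_P\pi_n(P)$. Writing one term for each piece that contributes to $x$, we obtain a finite sum $x=\sum_{t\in T}t\cdot a_t+\sum_ig_i\cdot b_i$ with distinct cosets $g_iL$. By (1) and (2), $a_t=\theta(x)_{tH}$.
\end{proof}

\section{Main Results}

From now on, $X=\sw_{j\in\bbn}X_j$ is a shrinking wedge of connected CW-complexes.

\subsection{The homomorphism $\Theta$ and its kernel}

\begin{definition}\label{thetadef}
Let $\theta_j:\pi_n(X)\to\bigoplus_{\pi_1(X)/\pi_1(X_j)}\pi_n(X_j)$ be the homomorphism of Lemma \ref{wedgelemma} for the decomposition $X=X_j\vee X_{\neq j}$, and set $\Theta=(\theta_j)_{j\in\bbn}$. For $k\geq 0$, let $K_k\leq\pi_n(X_{>k})$ be the kernel of the homomorphism defined in the same way for the shrinking wedge $X_{>k}$. In particular, $K_0=\ker\Theta$.
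\end{definition}

\begin{lemma}\label{kernellemma}
Suppose $\pi_i(X)=0$ for $2\leq i<n$. Then, for every $k\geq 0$, each element of $K_k$ is a finite sum of $\pi_1(X_{>k})$-translates of elements of $K_{k+1}$.
\end{lemma}

\begin{proof}
Every retract $X_J$ inherits the hypothesis. Hence it suffices to treat $k=0$, and Lemma \ref{wedgelemma}(3) applies to both decompositions used below.

Let $x\in K_0$. Since $\theta_1(x)=0$, the decomposition $X=X_1\vee X_{>1}$ gives
\[x=\sum_{i=1}^mg_i\cdot b_i,\qquad b_i\in\pi_n(X_{>1}),\]
where the cosets $g_i\pi_1(X_{>1})$ are distinct. We show that each $b_i$ lies in $K_1$.

Fix $j>1$ and write $X_{>1}=X_j\vee C$ with $C=X_{\bbn\setminus\{1,j\}}$. Let $\theta_j'$ and $T\subseteq\pi_1(X_{>1})$ be the homomorphism and the coset representatives for this decomposition. Then
\[b_i=\sum_{t\in T}t\cdot a_{i,t}+c_i,\]
where the $a_{i,t}\in\pi_n(X_j)$ are the coordinates of $\theta_j'(b_i)$ and $c_i$ is a sum of translates of elements of $\pi_n(C)$. Since $C\subseteq X_{\neq j}$, Lemma \ref{wedgelemma}(1) gives $\theta_j(g_i\cdot c_i)=0$. Therefore
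\[0=\theta_j(x)=\sum_{i,t}\theta_j(g_it\cdot a_{i,t}).\]
The cosets $g_it\pi_1(X_j)$ are pairwise distinct. Indeed, such a coset lies in $g_i\pi_1(X_{>1})$, so it determines $i$, and it then determines $t\pi_1(X_j)$ and hence $t$. By Lemma \ref{wedgelemma}(2), the terms of the last sum occupy different coordinates, and the entry of the term $(i,t)$ is a translate of $a_{i,t}$. So every $a_{i,t}$ is zero. Thus $\theta_j'(b_i)=0$ for all $j>1$, which means that $b_i\in K_1$.
\end{proof}

\subsection{A null-homotopy from nested balls}

\begin{lemma}\label{fillinglemma}
If $\pi_i(X)=0$ for $2\leq i<n$, then $\Theta$ is injective on $\pi_n(X)$.
\end{lemma}

\begin{proof}
Let $f:S^n\to X$ represent an element of $K_0$, and let $D$ be the unit ball. We construct sets $D=E_0\supseteq E_1\supseteq\cdots$ and maps $F_k:M_k\to X$, where $M_k=D\setminus\Int E_k$, with the following properties.
\begin{enumerate}
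\item $E_k$ is a finite, possibly empty, union of disjoint balls, and $E_{k+1}\subseteq\Int E_k$.
\item On the boundary of each ball of $E_k$, the map $F_k$ is a based map into $X_{>k}$ whose class lies in $K_k$.
\item $F_{k+1}$ extends $F_k$ and maps $E_k\setminus\Int E_{k+1}$ into $X_{>k}$.
\end{enumerate}
Start with $F_0=f$. Given $F_k$, consider a ball of $E_k$. By (2) and Lemma \ref{kernellemma}, the class of $F_k$ on its boundary is a finite sum of $\pi_1(X_{>k})$-translates of elements of $K_{k+1}$. Represent these elements by based maps into $X_{>k+1}$. Lemma \ref{balllemma}, with $Y=X_{>k}$, extends $F_k$ over the ball with the interiors of finitely many smaller balls removed, and the extension equals the chosen representatives on the new boundary spheres. Doing this for each ball of $E_k$ defines $E_{k+1}$ and $F_{k+1}$.

Define $F:D\to X$ to be $F_k$ on $M_k$ for every $k$, and to be $x_0$ on the remaining set $\bigcap_k\Int E_k=\bigcap_kE_k$. A point of $E_k$ lies either in this intersection or in $E_l\setminus E_{l+1}$ for some $l\geq k$. So (3) gives $F(E_k)\subseteq X_{>k}$. Consequently, $R_k\circ F$ is constant on $E_k$ and equals $R_k\circ F_k$ on $M_k$. These two closed sets cover $D$, so $R_k\circ F$ is continuous. By Lemma \ref{continuitylemma}, $F$ is continuous. It extends $f$, and therefore $[f]=0$.
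\end{proof}

\subsection{A proof of Theorem \ref{mainthm}}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Definition \ref{thetadef} gives $\Theta$ for arbitrary connected CW-complexes $X_j$ and in every dimension at least $2$. Suppose that $\pi_i(X_j)=0$ for all $j$ and all $2\leq i<n$. By Lemma \ref{fillinglemma}, it suffices to show that $\pi_i(X)=0$ in the same range. If this fails, let $m$ be least with $2\leq m<n$ and $\pi_m(X)\neq 0$. Lemma \ref{fillinglemma} in dimension $m$ then embeds $\pi_m(X)$ in $\prod_j\bigoplus_{\pi_1(X)/\pi_1(X_j)}\pi_m(X_j)=0$, a contradiction.
\end{proof}

We close by comparing the two definitions of $\Theta$. This comparison is not used in the proof above.

\begin{remark}[Agreement with the map of Brazas]\label{comparison}
In \cite{Br}, the cosets of $\pi_1(X_j)$ are represented by the classes $t$ whose reduced infinite words do not end in a letter from $\pi_1(X_j)$. Cutting a reduced infinite word at its finitely many letters from $\pi_1(X_j)$ gives its normal form in $\pi_1(X_j)\ast\pi_1(X_{\neq j})$. So these representatives form our set $T$ for $A=X_j$ and $B=X_{\neq j}$.

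The coordinate $(j,t)$ is defined there by lifting to the generalized universal cover $\wt{X}$, applying a retraction $r:\wt{X}\to t\wt{X}_j$, and translating by $t^{-1}$. The retraction $r$ sends the complement of $t\wt{X}_j$ into the discrete set of points of $t\wt{X}_j$ that lie over $x_0$. Our weak equivalence $W\to X$ lifts to an equivariant map $u:\wt{W}\to\wt{X}$, which identifies the piece $P=t\wt{A}$ with $t\wt{X}_j$. On the union of the other pieces, $r\circ u$ takes values in that discrete set, so it is constant on each component of this union. Each component meets $P$ in one point, and hence $r\circ u=u\circ\rho_P$. The two definitions therefore agree in every coordinate.
\end{remark}

\end{document}
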